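\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\slim}{s-lim}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

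\begin{document}

\title[Differences of spectral projections]{Differences of spectral
projections and the scattering matrix: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Pushnitski and Yafaev describes, in terms of the scattering
matrix, the spectrum of the difference $D(\lambda)$ of the spectral
projections of two self-adjoint operators. We give a short proof under the
original hypotheses. One integration of the resolvent along a vertical line
shows that $D(\lambda)^2$ is an exponentially localized compact perturbation
of an operator diagonalized by the cosine transform. The proof also sharpens
the theorem: all non-zero eigenvalues of $D(\lambda)$ have finite
multiplicity, and they can accumulate only at zero.
\end{abstract}

\subjclass[2020]{Primary 47A40; Secondary 47B25}
\keywords{Spectral projections, scattering matrix, cosine transform,
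absolutely continuous spectrum}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider self-adjoint operators $H_0$ and $H$ with spectral measures $E_0$
and $E$. Even when $H-H_0$ has rank one, the operator
\[
D(\lambda)=E((-\infty,\lambda))-E_0((-\infty,\lambda))
\]
need not be compact, as Kostrykin and Makarov \cite{KM} showed by analyzing
an example of Kre\u{\i}n. Pushnitski \cite{P} discovered that the absolutely
continuous (a.c.) spectrum of $D(\lambda)$ is governed by the scattering
matrix $S(\lambda)$. Every eigenvalue $e^{i\theta_n}\ne1$ of $S(\lambda)$
contributes one band
\begin{equation}\label{bands}
[-\varkappa_n,\varkappa_n],\qquad \varkappa_n=\abs{e^{i\theta_n}-1}/2.
\end{equation}
Pushnitski and Yafaev \cite{PY1} removed the trace class hypotheses of
\cite{P}. They also showed that there is no singular continuous spectrum and
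that, away from $0$ and the thresholds $\pm\varkappa_n$, the eigenvalues have
finite multiplicity and do not accumulate. The purpose of this note is to
prove their theorem more simply.

The proof in \cite{PY1} compares a block of $D(\lambda)^2$ with a model
through three intermediate operators. The localization near $\lambda$ uses
almost analytic extensions and a compactness theorem for
$\arctan H-\arctan H_0$. The model requires the Mehler--Fock transform and
estimates of Legendre functions. A second proof is contained in \cite{PY2},
which treats general piecewise continuous functions of $H_0$ and $H$ (not
considered here). It develops a theory of symmetrised Hankel operators, again
based on Mehler's operator, and it too needs a localization step.

Three changes make these tools unnecessary.
\begin{enumerate}[(1)]
\item We integrate the resolvent along the line $\Re z=\lambda$ instead of
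the real axis. This line meets the spectrum only at $\lambda$, so $H$ does
not have to be localized, and the whole error is a single norm convergent
integral of compact operators.
\item In a logarithmic variable the main term is a convolution on a
half-line. Adding its mirror image, which is a negligible term, gives a model
diagonalized by the cosine transform.
\item We use a power weight instead of a logarithmic one. The weighted
resolvent of the model then continues meromorphically, and Fredholm's theorem
and Kato smoothness finish the proof.
\end{enumerate}
The last step works at the thresholds as well. It shows that the points
$\pm\varkappa_n$, excluded in \cite{PY1,PY2}, are not exceptional.

The general plan is due to \cite{P,PY1}: pass to $D(\lambda)^2$, freeze the
coefficients at $\lambda$, and compare with a tensor product model. The
factorized form of the error is that of \cite{PY1}. The algebra of two
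projections is classical \cite{Ha,ASS}, as are the integral formula for the
sign of an operator, the method of images, and the continuation of resolvents
between exponential weights. The analogy between operators of Carleman type
and one-dimensional Schr\"odinger operators goes back to Howland \cite{Ho}.
Yafaev \cite{Y2} developed it at the upper threshold and gave conditions for
a perturbed Carleman operator to have finitely many eigenvalues above that
point.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The operators $H_0$ and $H$}
Let $\calH$, $\calK$, $\calN$ be separable Hilbert spaces, $H_0$ a
self-adjoint operator in $\calH$, and $\Delta$ a compact interval. The
perturbation is $G^*JG$, where $G$ acts from $\calH$ to $\calK$. The
hypotheses are those of \cite{PY1}.

\begin{assumption}\label{as}
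\begin{enumerate}[\rm (A)]
\item A unitary map $\calF:\Ran E_0(\Delta)\to L^2(\Delta,\calN)$ transforms
$H_0$ into multiplication by the independent variable.
\item The operator $J=J^*$ is bounded in $\calK$,
$\Dom\abs{H_0}^{1/2}\subset\Dom G$, and $G_1=G(\abs{H_0}+I)^{-1/2}$ is
compact.
\item There are compact operators $Z(x):\calK\to\calN$, H\"older continuous
in norm on $\Delta$ with some positive exponent, such that
\begin{equation}\label{GZ}
Gf=\int_\Delta Z(x)^*(\calF f)(x)\,dx,\qquad f\in\Ran E_0(\Delta).
\end{equation}
\end{enumerate}
\end{assumption}

For $\Im z\ne0$ put $R_0(z)=(H_0-z)^{-1}$ and
\[
T(z)=G_1(\abs{H_0}+I)R_0(z)G_1^*,\qquad Y(z)=J(I+T(z)J)^{-1}.
\]
The inverse exists, and $H=H_0+G^*JG$ means the self-adjoint operator with
resolvent
\begin{equation}\label{res}
R(z)=R_0(z)-(GR_0(\overline z))^*\,Y(z)\,GR_0(z);
\end{equation}
see \cite[Sections 1.9, 1.10]{Y1}.

\subsection{The scattering matrix}
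The following textbook facts \cite[Section 4.4 and Chapter 7]{Y1} are needed
to state the result.

\begin{proposition}\label{pr.S}
Under Assumption~\ref{as}, $T(z)$ extends from the upper half-plane to the
interior of $\Delta$, and the extended function is locally H\"older
continuous in norm. Let $\Omega$ be the set of interior points
$\lambda\in\Delta$ at which $I+T(\lambda+i0)J$ is invertible. For
$\lambda\in\Omega$, the scattering matrix of the pair $H_0$, $H$ is the
unitary operator
\begin{equation}\label{S}
S(\lambda)=I-2\pi i\,Z(\lambda)Y(\lambda+i0)Z(\lambda)^*.
\end{equation}
\end{proposition}

\subsection{Main result}
Fix $\lambda\in\Omega$. By \eqref{S}, $S(\lambda)-I$ is compact. List the
eigenvalues of $S(\lambda)$ other than $1$, with multiplicity, as
$e^{i\theta_n}$, $n=1,\dots,N$, where $0\le N\le\infty$. Define $\varkappa_n$
by \eqref{bands}.

\begin{theorem}\label{main}
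Under Assumption~\ref{as}, for every $\lambda\in\Omega$:
\begin{enumerate}[\rm (i)]
\item the a.c.\ part of $D(\lambda)$ is unitarily equivalent to
multiplication by $x$ in
$\bigoplus_{n=1}^N L^2([-\varkappa_n,\varkappa_n],dx)$;
\item the singular continuous spectrum of $D(\lambda)$ is empty;
\item the non-zero eigenvalues of $D(\lambda)$ have finite multiplicity and
can accumulate only at $0$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.6]{PY1}, where (iii) is asserted only away
from the points $\pm\varkappa_n$.

\subsection{Example}
Let $H_0$ be the free Schr\"odinger operator in $L^2(\R^d)$, perturbed by a
real potential with $\abs{V(x)}\le C(1+\abs x)^{-\rho}$, $\rho>1$. The
hypotheses then hold at every $\lambda>0$; see \cite[Section 2.4]{PY1}. In
particular, $\Ker(D(\lambda)\pm I)$ are finite-dimensional even if $-1$ is an
eigenvalue of $S(\lambda)$.

\subsection{The strategy of the proof}
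Replace $H_0$, $H$, $G$ by $(H_0-\lambda)/a$, $(H-\lambda)/a$, $a^{-1/2}G$
with a small $a>0$. This replaces $T(z)$ and $Z(x)$ by $T(\lambda+az)$ and
$Z(\lambda+ax)$. So we may assume that $\lambda=0$ and $\Delta=[-1,1]$. We
write $D=D(0)$, $S=S(0)$, $Y_0=Y(+i0)$, and use $\calF$ to identify
\begin{equation}\label{dec}
\calH=L^2((-1,1),\calN)\oplus\calH',\qquad
\calH'=\Ran E_0(\R\setminus\Delta).
\end{equation}
By Assumption~\ref{as}(C), Proposition~\ref{pr.S} and the inclusion
$0\in\Omega$, there is $\beta\in(0,1/2)$ such that
\begin{equation}\label{hol}
\norm{Z(x)-Z(0)}\le C\abs x^\beta,\qquad \norm{Y(it)-Y_0}\le Ct^\beta
\end{equation}
for $\abs x\le1$ and $0<t\le1$. Our weight is
\[
X=\min\{\abs{H_0},1\}^{\eps},\qquad \eps=\beta/4.
\]
It is a self-adjoint contraction with trivial kernel.

In Section~\ref{s.model} we introduce a model operator $M$. In
Section~\ref{s.proof} we derive Theorem~\ref{main} from the formula
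$D^2=M+XKX$ with $K$ compact. This formula is proved in Section~\ref{s.key}.

Below, the \emph{part} of a self-adjoint operator in a Borel set is its
restriction to the corresponding spectral subspace. The symbol $\simeq$
denotes unitary equivalence, and $\Re A=(A+A^*)/2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The model operator}\label{s.model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A function of the Neumann Laplacian}
Let $L=-d^2/du^2$ in $L^2(\R_+)$, with the Neumann condition at $0$. The
cosine transform turns $L$ into multiplication by $\xi^2$ in $L^2(\R_+)$. Put
\[
g(s)=\frac1{\cosh^2(\pi\sqrt s)},\qquad k(u)=\frac{u}{2\pi^2\sinh(u/2)}.
\]
The function $\cosh(\pi\sqrt s)$ is entire and has positive Taylor
coefficients. Hence $g$ is analytic near $[0,\infty)$, and it decreases on
$[0,\infty)$ from $1$ to $0$ with $g'<0$.

\begin{lemma}\label{l.cos}
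The operator $g(L)$ has the integral kernel $k(u-v)+k(u+v)$. It is unitarily
equivalent to multiplication by $x^2$ in $L^2(0,1)$.
\end{lemma}

\begin{proof}
The operator with this kernel extends a function evenly to $\R$ and convolves
it with $k\in L^1(\R)$. So it multiplies the cosine transform by
$\int_\R k(u)\cos(\xi u)\,du$. This integral equals $g(\xi^2)$, as one sees
by differentiating the standard formula
\[
\int_\R\frac{\sin(\xi u)}{\sinh(u/2)}\,du=2\pi\tanh(\pi\xi).
\]
For the second statement, substitute $x=1/\cosh(\pi\xi)$.
\end{proof}

\subsection{The operator $M$}
The change of variables
\begin{equation}\label{log}
f\mapsto(f_+,f_-),\qquad f_\pm(u)=e^{-u/2}f(\pm e^{-u}),\quad u>0,
\end{equation}
maps the first summand of \eqref{dec} unitarily onto two copies of
$L^2(\R_+)\otimes\calN$. On each copy $X$ is multiplication by
$w(u)=e^{-\eps u}$. The compact operator
\[
\Gamma=\tfrac12(I-\Re S)=\tfrac14(S-I)^*(S-I)
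\]
has the non-zero eigenvalues $\varkappa_n^2$. Define $M$ to be
$g(L)\otimes\Gamma$ on each of the two copies and zero on $\calH'$. In an
eigenbasis of $\Gamma$,
\begin{equation}\label{M}
M=M_0\oplus M_0\oplus0,\qquad M_0=\bigoplus_{n=1}^N\varkappa_n^2\,g(L),
\end{equation}
and every summand reduces $X$.

\subsection{The resolvent of $M$}
An operator-valued function of $\zeta$ is \emph{finitely meromorphic} at $0$
if it is analytic in a punctured disc around $0$ and its Laurent series has
only finitely many negative powers, all with coefficients of finite rank. We
call a function $B(z)$, $\Im z>0$, \emph{continuable} at $\mu\in\R$ if
$B(\mu+\zeta^2)$ agrees with such a function for small $\zeta$ in the quadrant
$0<\arg\zeta<\pi/2$. Functions analytic near $\mu$ are continuable, and so
are sums and products of continuable functions.

\begin{lemma}\label{l.cont}
The function $X(M-z)^{-1}X$ is continuable at every $\mu>0$.
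\end{lemma}

\begin{proof}
1. All but finitely many of the summands $\varkappa_n^2g(L)$ have norm at
most $\mu/2$. Together with the zero summand of $M$, they contribute a
function analytic near $\mu$. After rescaling $z$, it is therefore enough to
treat $w(g(L)-z)^{-1}w$ at a point $\mu=g(s_0)$, $s_0\ge0$.

2. Let $h$ be the analytic local inverse of $g$ with $h(\mu)=s_0$, and put
\[
q(s,z)=\frac1{g(s)-z}-\frac{h'(z)}{s-h(z)}.
\]
Fix a small closed disc centred at $s_0$, and let $z$ be close to $\mu$. The
poles at $s=h(z)$ cancel, so $q(\cdot,z)$ is analytic in the disc. Both
denominators stay away from zero on the boundary of the disc and on the part
of $[0,\infty)$ outside it. Using Cauchy's formula inside the disc, we see
that $q(s,z)$ is analytic and bounded in $z$ near $\mu$, uniformly in
$s\ge0$. Thus
\[
(g(L)-z)^{-1}=h'(z)(L-h(z))^{-1}+q(L,z),
\]
where the last term is analytic near $\mu$.

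3. At $\zeta=0$, the function $h(\mu+\zeta^2)$ either is positive or has a
zero of order two. So it has an analytic square root $p(\zeta)$, and $p(0)$
is real. In the quadrant $p(\zeta)$ is never real, because
$g(p(\zeta)^2)=\mu+\zeta^2$. We choose the sign so that $\Im p(\zeta)>0$
there. For $\Im p>0$, the kernel of $w(L-p^2)^{-1}w$ is
\[
\frac{i}{2p}\,e^{-\eps(u+v)}\bigl(e^{ip\abs{u-v}}+e^{ip(u+v)}\bigr).
\]
This is analytic in the Hilbert--Schmidt norm for $\Im p>-\eps$, apart from a
simple pole at $p=0$ with a residue of rank one. Substituting $p=p(\zeta)$
finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{main}}\label{s.proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Reduction to $D^2$}
First we check that $\Ker H=\{0\}$. Suppose that $E_0((-\delta,\delta))f=0$
for some $\delta>0$. By \eqref{res} and \eqref{hol}, $(R(it)f,f)$ is bounded
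as $t\to+0$. Hence $\norm{E(\{0\})f}^2\le t\Im(R(it)f,f)\to0$. Such $f$ are
dense, so $E(\{0\})=0$.

Consequently $\sigma_0=\sign H_0$ and $\sigma=\sign H$ satisfy
$\sigma_0^2=\sigma^2=I$, and $D=(\sigma_0-\sigma)/2$. With
$P_\pm=E_0(\R_\pm)$, the identity $(\sigma_0-2D)^2=I$ reads
\begin{equation}\label{D2}
D^2=\tfrac12(\sigma_0D+D\sigma_0)=P_+DP_+-P_-DP_-.
\end{equation}
The operator $Q=(\sigma_0+\sigma)/2$ satisfies $QD=-DQ$ and $Q^2=I-D^2$. So
$\sign Q$ is unitary on $\Ker(I-D^2)^\perp$ and anticommutes with $D$.
Therefore
\begin{equation}\label{sym}
D\simeq-D\quad\text{on }\Ker(I-D^2)^\perp.
\end{equation}

\begin{theorem}\label{t.sq}
There is a set $\Sigma\subset(0,\infty)$ with no accumulation points in
$(0,\infty)$ such that the parts of $D^2$ and $M$ in
$(0,\infty)\setminus\Sigma$ are unitarily equivalent. Every positive
eigenvalue of $D^2$ has finite multiplicity.
\end{theorem}

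Let us deduce Theorem~\ref{main}. We may assume that $1\in\Sigma$. Let $D_+$
be the part of $D$ in $\Lambda=\{x>0: x^2\notin\Sigma\}$. By \eqref{sym}, the
part of $D$ in $-\Lambda$ is equivalent to $-D_+$. Since $\Sigma$ is countable
and $M_0$ is a.c., Theorem~\ref{t.sq} and \eqref{M} give
$D_+^2\oplus D_+^2\simeq M_0\oplus M_0$. Halving the spectral multiplicity
functions, we get $D_+^2\simeq M_0$. By Lemma~\ref{l.cos}, $D_+$ is thus
equivalent to multiplication by $x$ in $\bigoplus_nL^2(0,\varkappa_n)$. The
rest of the spectral measure of $D$ is carried by
$[-1,1]\setminus(\Lambda\cup(-\Lambda))$, a countable set which can accumulate
only at $0$. Together with the inclusion $\Ker(D-x)\subset\Ker(D^2-x^2)$,
this proves (i)--(iii).

\subsection{Application of scattering theory}
We use two classical results: the meromorphic Fredholm theorem
\cite[Theorem XIII.13]{RS} and the Kato--Lavine theorem on locally smooth
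perturbations \cite[Theorems XIII.30, XIII.31]{RS}.

\begin{proposition}\label{pr.F}
Let $A(\zeta)$ be analytic with compact values in a punctured disc around
$0$, and finitely meromorphic at $0$. If $I+A(\zeta)$ is invertible at some
point, then $(I+A(\zeta))^{-1}$ exists for all small $\zeta\ne0$ and is
finitely meromorphic at $0$.
\end{proposition}

\begin{proposition}\label{pr.K}
Let $A_1$, $A_2$, $X$, $K$ be bounded self-adjoint operators with
$A_2-A_1=XKX$, and let $U$ be a bounded open interval. Suppose that both
functions $X(A_j-z)^{-1}X$ are bounded for $\Re z\in U$, $0<\Im z<1$. Then
the parts of $A_1$ and $A_2$ in $U$ are unitarily equivalent, by means of the
local wave operators.
\end{proposition}

The next theorem is proved in Section~\ref{s.key}.

\begin{theorem}\label{t.key}
We have $D^2=M+XKX$ with a compact self-adjoint $K$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.sq}]
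1. For $\Im z>0$, put
\[
B(z)=X(M-z)^{-1}X,\qquad \wt B(z)=X(D^2-z)^{-1}X.
\]
The resolvent identity gives $B-\wt B=BK\wt B=\wt BKB$. Hence $I+BK$ has the
inverse $I-\wt BK$, and $\wt B=(I+BK)^{-1}B$. By Lemma~\ref{l.cont} and
Proposition~\ref{pr.F}, $\wt B$ is continuable at every $\mu>0$.

2. Let $\Sigma$ be the set of points of $(0,\infty)$ near which $B$ or
$\wt B$ is unbounded. For each $\mu>0$, the functions $B(\mu+\zeta^2)$ and
$\wt B(\mu+\zeta^2)$ extend analytically to a punctured disc, so some
punctured neighbourhood of $\mu$ is disjoint from $\Sigma$. Thus $\Sigma$ has
no accumulation points in $(0,\infty)$. Its complement in $(0,\infty)$ is
covered by countably many intervals to which Proposition~\ref{pr.K} applies.
Split the complement into disjoint Borel subsets of these intervals and take
the orthogonal sum of the unitary equivalences. This proves the first
statement.

3. Let $\Pi$ be the orthogonal projection onto $\Ker(D^2-\mu)$, $\mu>0$. By
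the spectral theorem,
\[
\norm{\tau\wt B(\mu+i\tau)}\le1,\qquad
X\Pi X=\slim_{\tau\to+0}(-i\tau)\wt B(\mu+i\tau).
\]
So the pole of $\wt B(\mu+\zeta^2)$ has order at most two, and the coefficient
of $\zeta^{-2}$ is $-X\Pi X$. This coefficient has finite rank. Since $X$ is
injective and has dense range, $\Pi$ has finite rank too.
\end{proof}

\begin{remark*}
For the original statement of \cite{PY1}, Lemma~\ref{l.cont} and the last
proof can be replaced by a reference to the theorem on strongly smooth
perturbations quoted in \cite[Proposition 4.2]{PY1}. It applies because
$\xi\mapsto w(u)\cos(\xi u)$ is a Lipschitz map into $L^2(\R_+)$. The argument
above does not need that theorem.
\end{remark*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{t.key}}\label{s.key}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Auxiliary estimates}
The function $\abs x^{-\eps}\norm{Z(x)}$ belongs to $L^2(-1,1)$. Hence, by
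\eqref{GZ} and the Cauchy--Schwarz inequality, the compact operators
$G_1X^{-1}E_0(\{\abs x>\delta\})$ converge in norm as $\delta\to0$. Their
limit $G_2$ is compact, and $G_2X=G_1$. For real $t\ne0$, put
\[
F(t)=G_2(\abs{H_0}+I)^{1/2}R_0(it),\quad\text{so that}\quad F(t)X=GR_0(it).
\]
On $\calH'$ the operators $F(t)$ are bounded uniformly in $t$. On
$L^2((-1,1),\calN)$ they are given by the first of the formulas
\begin{equation}\label{F}
F(t)f=\int_{-1}^1\frac{Z(x)^*f(x)}{\abs x^{\eps}(x-it)}\,dx,\qquad
F_0(t)f=\int_{-1}^1\frac{Z(0)^*f(x)}{\abs x^{\eps}(x-it)}\,dx.
\end{equation}
The second formula defines $F_0(t)$, which we extend by zero to $\calH'$.
Both $F(t)$ and $F_0(t)$ are compact and norm continuous in $t\ne0$.

\begin{lemma}\label{l.est}
\begin{enumerate}[\rm (i)]
\item For $0<\abs t\le1$,
\[
\norm{F(t)}+\norm{F_0(t)}\le C\abs t^{-\eps-1/2},\qquad
\norm{F(t)-F_0(t)}\le C\abs t^{\beta-\eps-1/2}.
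\]
\item We have $\norm{F_0(t)}\le C/\abs t$, $\sup_{t>0}\norm{Y(it)}<\infty$,
and
\[
\eta(r):=\sup_{\norm f=1}\int_{\abs t>r}\norm{F(t)f}^2\,dt\to0
\quad\text{as }r\to\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply the Cauchy--Schwarz inequality to \eqref{F}, using \eqref{hol} and
the identity
\[
\int_\R\frac{\abs x^{2\gamma}}{x^2+t^2}\,dx=C_\gamma\abs t^{2\gamma-1},
\qquad\abs\gamma<1/2,
\]
with $\gamma=-\eps$ and $\gamma=\beta-\eps$. The bounded contribution of
$\calH'$ is absorbed because $\beta-\eps-1/2<0$.

(ii) The first bound is clear from \eqref{F}. As $t\to\infty$, the operators
$(\abs{H_0}+I)R_0(it)$ tend strongly to zero. Since $G_1$ is compact,
$\norm{T(it)}\to0$. With \eqref{hol} and continuity, this gives the second
bound.

For $m\ge1$ let $\Pi_m=E_0(\{\abs x>m\})$. Then
$\norm{F(t)(I-\Pi_m)}\le C\sqrt m/\abs t$. Also
$\int_\R(\abs x+1)(x^2+t^2)^{-1}dt\le2\pi$ for $\abs x\ge1$, so the spectral
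theorem gives
\[
\int_\R\norm{F(t)\Pi_mf}^2\,dt\le2\pi\norm{G_2\Pi_m}^2\norm f^2.
\]
Thus $\eta(r)\le Cm/r+4\pi\norm{G_2\Pi_m}^2$. Take $m=\sqrt r$ and use the
compactness of $G_2$.
\end{proof}

\subsection{Integration along the imaginary axis}

\begin{proof}[Proof of Theorem~\ref{t.key}]
1. As $r\to\infty$, the functions $\frac2\pi\Re\int_{1/r}^r(x-it)^{-1}dt$
converge to $\sign x$ pointwise and boundedly. Apply this to $H_0$ and $H$.
Since $D=(\sigma_0-\sigma)/2$, formula \eqref{res} gives
\begin{equation}\label{Dint}
D=\slim_{r\to\infty}\frac1\pi\Re\int_{1/r}^rXF(-t)^*Y(it)F(t)X\,dt.
\end{equation}

2. We now replace $F$ and $Y$ by $F_0$ and $Y_0$. The difference
\[
\Psi(t)=F(-t)^*Y(it)F(t)-F_0(-t)^*Y_0F_0(t)
\]
is compact and norm continuous in $t>0$. By Lemma~\ref{l.est}(i) and
\eqref{hol},
\[
\norm{\Psi(t)}\le Ct^{\beta-2\eps-1}=Ct^{\beta/2-1},\qquad0<t\le1.
\]
By Lemma~\ref{l.est}(ii) and the Cauchy--Schwarz inequality in $t$, applied
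to the sesquilinear form of the integral,
\[
\Bigl\lVert\int_r^{r'}\Psi(t)\,dt\Bigr\rVert\le C\eta(r)+C/r,
\qquad1\le r<r'.
\]
So the improper integral $K_1=\frac1\pi\Re\int_0^\infty\Psi(t)\,dt$ converges
in norm, and $K_1$ is compact. By \eqref{Dint}, $D=D_0+XK_1X$, where
\[
D_0=\slim_{r\to\infty}\frac1\pi\Re\int_{1/r}^rXF_0(-t)^*Y_0F_0(t)X\,dt.
\]

3. The self-adjoint operator $D_0$ vanishes on $\calH'$. By \eqref{F} and
\eqref{S}, the last integrand acts in $L^2((-1,1),\calN)$ with the kernel
\[
\frac{Z(0)Y_0Z(0)^*}{(x-it)(y-it)}=\frac{I-S}{2\pi i\,(x-it)(y-it)}.
\]
In view of \eqref{D2}, only the case $xy>0$ is needed. In that case
\[
\int_0^\infty\frac{dt}{(x-it)(y-it)}=i\,\frac{\log(x/y)}{x-y}.
\]
By Fubini's theorem, on functions supported away from $0$ the blocks
$\pm P_\pm D_0P_\pm$ therefore have the kernel
\[
\frac1{\pi^2}\,\frac{\log\abs x-\log\abs y}{\abs x-\abs y}\;\Gamma.
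\]
The substitution \eqref{log} turns it into $k(u-v)\Gamma$. As $k\in L^1(\R)$,
this description of the blocks extends to all functions by continuity.

4. By Lemma~\ref{l.cos}, the operator $M-(P_+D_0P_+-P_-D_0P_-)$ has the kernel
$k(u+v)\Gamma$ on each copy of $L^2(\R_+)\otimes\calN$, and it is zero on
$\calH'$. So it equals $XK_2X$, where $K_2$ has the kernel
$e^{\eps(u+v)}k(u+v)\Gamma$ on each copy. The scalar factor is square
integrable on $\R_+^2$ because $\eps<1/2$, and $\Gamma$ is compact. Hence
$K_2$ is compact. Finally, $X$ commutes with $P_\pm$, so \eqref{D2} yields
\[
D^2=M+X\,(P_+K_1P_+-P_-K_1P_--K_2)\,X.\qedhere
\]
\end{proof}

\end{document}
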